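\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\dv}{\,\mathrm{dv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Radial mollifiers and positivity preservation]{Radial mollifiers and positivity preservation on Riemannian manifolds}
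\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<+\infty$. Pigola, Valtorta and Veronelli proved that a possibly incomplete Riemannian manifold with finitely many ends, each $q$-parabolic for its own exponent $2p/(p-1)<q\le+\infty$, is $L^p$-Positivity Preserving and carries no non-constant, non-negative, $L^p$ subharmonic distribution. This contains a conjecture of Braverman, Milatovic and Shubin. We give a short and elementary proof of the full statement. On any Riemannian manifold, mollifying at scale $\ve$ with a function of the distance commutes with the Laplacian up to an error of order $\ve$. One integration by parts, against a bounded test function, then finishes the proof. We use no potential theory, heat kernel, elliptic regularity or Kato inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Basic notation}

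Throughout, $(M,g)$ is a smooth connected Riemannian manifold of dimension $n$, without boundary and not necessarily complete. We write $\dist$ for its distance, $B_r(x)$ for its metric balls and $\dv$ for its measure, which is usually omitted from integrals. The Laplacian is $\Delta=\operatorname{div}\nabla$. We denote by $\Lip_c(M)$ the compactly supported Lipschitz functions, and we put $u_+=\max\{u,0\}$.

For a constant $\lambda$ and $u\in L^1_{loc}(M)$, the inequality $\Delta u\ge\lambda u$ is understood in the sense of distributions:
\begin{equation}\label{eq:distr}
\int_M u\,\Delta\vp\ \ge\ \lambda\int_M u\,\vp\qquad\text{for all }0\le\vp\in C^\infty_c(M).
\end{equation}

\subsection{The BMS conjecture and its known proofs}

The following terminology is due to B.~G\"uneysu, \cite{Gu}.

\begin{definition}
The manifold $M$ is $L^p$-Positivity Preserving ($L^p$-PP) if every $u\in L^p(M)$ with $(-\Delta+1)u\ge0$ in the sense of distributions is non-negative a.e.
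\end{definition}

M.~Braverman, O.~Milatovic and M.~Shubin conjectured in \cite[Appendix B]{BMS} that complete manifolds are $L^2$-PP. The difficulty is that $u$ has no derivatives a priori, so that nonlinear functions of $u$ cannot be used as test functions. The problem has been treated as follows.

\begin{itemize}
\item T.~Kato, \cite{Ka}, dealt with $\rr^n$. Under curvature assumptions, the property was obtained in \cite{BMS,Gu,BS} from cut-off functions with controlled Laplacian.
\item S.~Pigola and G.~Veronelli, \cite{PV}, proved the conjecture. In \cite{PVV}, together with D.~Valtorta, they extended the result to manifolds with parabolic ends. Their proof has four steps: a monotone approximation by smooth subsolutions, built from potential theory or from Green's functions; a Brezis--Kato inequality; a Sobolev regularity theorem for non-negative subharmonic distributions; and a Liouville theorem.
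\item G\"uneysu, Pigola, P.~Stollmann and Veronelli, \cite{GPSV}, proved a version for complete Dirichlet spaces. They approximate by local heat semigroups, and again pass through a Brezis--Kato theorem and a regularity theorem.
\item The later works \cite{BFP,BLV}, on growth conditions and on removable sets, take the local theory of \cite{PVV} as their starting point.
\end{itemize}

\subsection{Parabolic ends and \texorpdfstring{$L^p$}{Lp}-Positivity Preservation}

Let $1<q\le+\infty$. A connected manifold $X$ is \emph{$q$-parabolic} if there are $f_k\in\Lip_c(X)$ with $f_k\ge1$ on a fixed ball and $\|\nabla f_k\|_{L^q(X)}\to0$. For finite $q$, this says that some compact set with non-empty interior has zero $q$-capacity. For $q=+\infty$ it is equivalent to completeness. Indeed, on a complete manifold one can take
\begin{equation}\label{eq:distcut}
f_k=\min\big\{1,\ \big(2-\dist(o,\cdot)/k\big)_+\big\},\qquad o\in X,
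\end{equation}
while a divergent path of finite length $L$ issuing from the ball forces $\|\nabla f_k\|_{L^\infty}\ge1/L$.

The \emph{ends} of $M$ with respect to a smooth compact domain $U$ are the components of $M\setminus U$ with non-compact closure. We absorb the other components into $U$. An end is called $q$-parabolic if its Riemannian double is.

Our purpose is to give a simple proof of the next result, whose conclusions (i) and (ii) form the main theorem of \cite{PVV} (Theorem 5.1 there).

\begin{theorem}\label{th:main}
Let $1<p<+\infty$. Assume that $M=U\cup E_1\cup\dots\cup E_N$, where $U$ is a smooth compact domain and each end $E_j$ is $q_j$-parabolic for some $\frac{2p}{p-1}<q_j\le+\infty$. If $\lambda\ge0$ and $u\in L^p(M)$ satisfies $\Delta u\ge\lambda u$, then $u_+$ is a.e.\ constant. In particular:
\begin{enumerate}
\item[(i)] every $0\le u\in L^p(M)$ with $\Delta u\ge0$ is a.e.\ constant;
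\item[(ii)] $M$ is $L^p$-PP.
\end{enumerate}
\end{theorem}

The compact case $N=0$ is allowed. A complete manifold has finitely many ends with respect to any $U$, and all of them are $\infty$-parabolic. Hence we also obtain \cite[Theorem 1.3]{PVV}, which for $p=2$ is the BMS conjecture.

\begin{corollary}\label{cor:BMS}
Complete Riemannian manifolds are $L^p$-PP for all $1<p<+\infty$.
\end{corollary}

\subsection{The method and its sources}

The proof consists of two computations. In Section \ref{sec:approx} we mollify $u$ with a function of the distance. The result need not be a subsolution, and the convergence need not be monotone, but the inequality survives up to an error that is small in $L^1$. In Section \ref{sec:caccio} we test the mollified inequality with a bounded function that vanishes below a positive level. Boundedness makes the $L^1$ error harmless. The truncation replaces the Brezis--Kato inequality and lets us treat all the exponents $q_j$ at once. Section \ref{sec:parabolic} takes a single limit, and no regularity of $u$ has to be established on the way.

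The tools have a long history. Mollifying a differential inequality before composing with a nonlinear function is the Euclidean method of Kato, \cite{Ka}, and H.~Brezis, \cite{Br}. Commutator estimates for mollifiers go back to K.~O.~Friedrichs, and coordinate mollifiers are used on manifolds in \cite{BMS}. Intrinsic mollifiers appear in the work of R.~E.~Greene and H.~Wu, \cite{GW1,GW2}, and of H.~Karcher, \cite{Kar}; see also \cite[Section 5]{BIK}. A remark in \cite[Section 4]{PV}, which credits G\"uneysu for the reference, suggests the Greene--Wu theory as a possible route to the Brezis--Kato inequality, while retaining monotone approximation for the regularity step. Exact commutation of radial averages with $\Delta$ characterizes harmonic manifolds, \cite[Lemma 1.1]{Sz}. Lemma \ref{lem:cubic} below can also be read off from the classical expansion of the volume density, \cite{GV}. The integration by parts is a variant of S.-T.~Yau's, \cite{Ya}, and the exponents $p(1-2/q_j)$ come from \cite{PVV}.

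What we add is the observation that the approximate commutation, which holds on every manifold, can replace the whole local theory in the proof of Theorem \ref{th:main}. Beyond elementary integration theory, we use only normal coordinates and the Poincar\'e inequality on a smooth relatively compact domain.

\section{Radial mollification of distributional subsolutions}\label{sec:approx}

The aim of this section is the following approximation result.

\begin{proposition}\label{prop:approx}
Let $1\le p<+\infty$ and $\lambda\in\rr$, let $u\in L^p_{loc}(M)$ satisfy $\Delta u\ge\lambda u$, and let $K\subset M$ be compact. For small $\ve>0$ there are functions $u_\ve$, smooth near $K$, and $0\le e_\ve\in L^1(K)$ such that
\begin{enumerate}
\item[a)] $u_\ve\to u$ in $L^p(K)$ as $\ve\to0$;
\item[b)] $\Delta u_\ve\ge\lambda u_\ve-e_\ve$ pointwise on $K$;
\item[c)] $\|e_\ve\|_{L^1(K)}=O(\ve)$.
\end{enumerate}
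\end{proposition}

Put $\sigma(x,y)=\dist(x,y)^2$. Recall that, for $x$ in a compact set, normal coordinates centered at $x$ exist on a ball of uniform radius, and that $\sigma$ is smooth near the diagonal of $M\times M$. In these coordinates $y=\exp_x\xi$, we have $\dv=\theta_x(\xi)\,d\xi$, where $\theta_x=\sqrt{\det g_{ij}}$ is smooth in $(x,\xi)$. Since $g_{ij}=\delta_{ij}+O(|\xi|^2)$,
\begin{equation}\label{eq:theta}
\theta_x(\xi)=1+O(|\xi|^2),\qquad \partial_i\theta_x(\xi)=O(|\xi|).
\end{equation}
All the estimates in this section are uniform for $x$ in a compact set.

\begin{lemma}\label{lem:cubic}
For $x$ in a compact set and $\dist(x,y)$ small enough,
\[
|\nabla_x\sigma|^2=|\nabla_y\sigma|^2
\qquad\text{and}\qquad
|\Delta_x\sigma-\Delta_y\sigma|\le C\dist(x,y)^3.
\]
\end{lemma}

\begin{proof}
In normal coordinates centered at $x$ we have $\sigma=|\xi|^2$ and, by the Gauss lemma, $\nabla_y\sigma=2\xi^i\partial_i$. Therefore, by \eqref{eq:theta},
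\[
|\nabla_y\sigma|^2=4\sigma,\qquad
\Delta_y\sigma=\theta_x^{-1}\partial_i(2\theta_x\xi^i)=2n+O(\sigma).
\]
As $\sigma$ is symmetric, the same formulas hold for the derivatives in $x$. This proves the first assertion. It also shows that the smooth function $D=\Delta_x\sigma-\Delta_y\sigma$ is $O(\sigma)$.

One more order comes from the antisymmetry $D(y,x)=-D(x,y)$. For a unit vector $\xi\in T_zM$, the function
\[
h(t)=D\big(\exp_z(t\xi),\exp_z(-t\xi)\big)
\]
is smooth, odd and $O(t^2)$ near $t=0$. So $h(0)=h'(0)=h''(0)=0$, and Taylor's formula gives $|h(t)|\le C|t|^3$, uniformly for $(z,\xi)$ in a compact set. Finally, $D(x,y)=h(\dist(x,y)/2)$ when $z$ is the midpoint of the minimizing geodesic from $y$ to $x$ and $\xi$ is its direction at $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Fix $0\le\rho\in C^\infty(\rr)$ with $\rho=0$ on $[1,+\infty)$ and $\int_{\rr^n}\rho(|\xi|^2)\,d\xi=1$. Define
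\[
k_\ve(x,y)=\ve^{-n}\rho\big(\sigma(x,y)/\ve^2\big),\qquad
u_\ve(x)=\int_M k_\ve(x,y)\,u(y)\dv(y).
\]
Let $K'$ be a compact neighborhood of $K$. For small $\ve$ and $x$ near $K$, the kernel $k_\ve$ is smooth in $(x,y)$ and $k_\ve(x,\cdot)$ is supported in $K'$. Hence $u_\ve$ is smooth near $K$, and we may differentiate under the integral sign.

\smallskip
\textbf{Proof of convergence.} By \eqref{eq:theta},
\[
\int_M k_\ve(x,y)\dv(y)=\int_{\rr^n}\rho(|\xi|^2)\,\theta_x(\ve\xi)\,d\xi\longrightarrow1
\]
uniformly for $x\in K'$. Thus a) holds for continuous functions. Since $k_\ve$ is symmetric, H\"older's inequality and Fubini's theorem give $\|f_\ve\|_{L^p(K)}\le2\|f\|_{L^p(K')}$ for all $f\in L^p(K')$ and all small $\ve$. So a) follows in general by density.

\smallskip
\textbf{Proof of the differential inequality.} By the chain rule,
\[
\Delta_xk_\ve=\ve^{-n-4}\rho''(\sigma/\ve^2)\,|\nabla_x\sigma|^2+\ve^{-n-2}\rho'(\sigma/\ve^2)\,\Delta_x\sigma,
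\]
and likewise for $\Delta_yk_\ve$. By Lemma \ref{lem:cubic}, the terms containing $\rho''$ coincide, and
\[
|\Delta_xk_\ve-\Delta_yk_\ve|\le C\ve^{1-n}\,1_{\{\dist(x,y)<\ve\}}.
\]
Set $e_\ve(x)=C\ve^{1-n}\int_{B_\ve(x)}|u|$. For $x\in K$, we use \eqref{eq:distr} with $\vp=k_\ve(x,\cdot)$ to get
\[
\Delta u_\ve(x)=\int_M u(y)\,\Delta_xk_\ve\dv(y)
\ \ge\ \int_M u(y)\,\Delta_yk_\ve\dv(y)-e_\ve(x)
\ \ge\ \lambda u_\ve(x)-e_\ve(x).
\]
This is b). By Fubini's theorem and \eqref{eq:theta},
\[
\int_Ke_\ve\le C\ve^{1-n}\int_{K'}|u(y)|\vol\big(B_\ve(y)\big)\dv(y)\le C'\ve\,\|u\|_{L^1(K')},
\]
which is c).
\end{proof}

\section{A variant of the Caccioppoli inequality}\label{sec:caccio}

Given $s>1$, define
\[
\Phi(t)=1-\max\{t,1\}^{1-s},\qquad t\in\rr.
\]
This function is Lipschitz and takes values in $[0,1)$. It vanishes for $t\le1$ and is strictly increasing for $t\ge1$.

\begin{lemma}\label{lem:caccio}
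Let $\eta\in\Lip_c(M)$ with $0\le\eta\le1$, and put $K=\supp\eta$. Let $v$ be smooth near $K$ and satisfy $\Delta v\ge\lambda v-e$ on $K$, where $\lambda\ge0$ and $0\le e\in L^1(K)$. Then
\begin{equation}\label{eq:caccio}
\int_K\big|\nabla\big(\eta\,\Phi(v)\big)\big|^2\ \le\ \int_{K\cap\{v>1\}}v^s|\nabla\eta|^2+(s-1)\int_Ke.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=\Phi(v)$ and $A=K\cap\{v>1\}$. Since $0\le w\le1$ and $\lambda vw\ge0$, integration by parts gives
\[
\int_Kg\big(\nabla v,\nabla(\eta^2w)\big)=-\int_K\eta^2w\,\Delta v\le\int_Ke.
\]
Outside $A$, the Lipschitz functions $\eta w$ and $\eta^2w$ vanish, and so their gradients vanish a.e. On $A$ we have $(s-1)\nabla v=v^s\nabla w$. Hence
\[
(s-1)\int_Ke\ \ge\ \int_Av^s\,g\big(\nabla w,\nabla(\eta^2w)\big)
=\int_Av^s\big(|\nabla(\eta w)|^2-w^2|\nabla\eta|^2\big).
\]
As $v^s\ge1$ and $w^2\le1$ on $A$, this implies \eqref{eq:caccio}.
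\end{proof}

\section{Parabolicity and the \texorpdfstring{$L^p$}{Lp}-PP property}\label{sec:parabolic}

Parabolicity enters only through the usual first order cut-off functions; see e.g.\ \cite{Tr}. We include their construction. On a complete manifold it can be skipped, because the functions \eqref{eq:distcut} will do.

\begin{lemma}\label{lem:cutoff}
Let $M$ be as in Theorem \ref{th:main}. For every compact $H\subset M$ and every $\delta>0$ there is $\eta\in\Lip_c(M)$ such that $0\le\eta\le1$, $\eta=1$ on $H\cup U$, and $\|\nabla\eta\|_{L^{q_j}(E_j)}\le\delta$ for all $j$.
\end{lemma}

\begin{proof}
Let $X$ be the double of $E_j$, and let $f_k$ be as in the definition of $q_j$-parabolicity. After truncation, $0\le f_k\le1$ and $f_k=1$ on a fixed ball. The Poincar\'e inequality for functions vanishing on that ball, applied to $1-f_k$ on any smooth connected relatively compact domain containing the ball, shows that $f_k\to1$ in $L^{q_j}_{loc}(X)$. Fix $\chi\in\Lip_c(X)$ with $0\le\chi\le1$ and $\chi=1$ near $(H\cap\overline{E_j})\cup\partial E_j$. The function $\chi+(1-\chi)f_k\in\Lip_c(X)$ takes values in $[0,1]$ and equals $1$ where $\chi$ does. Its gradient
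\[
(1-\chi)\nabla f_k+(1-f_k)\nabla\chi
\]
tends to $0$ in $L^{q_j}(X)$. Let $\eta$ be this function on $E_j$, with $k$ large, and let $\eta=1$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Define $s_j$ by
\[
\frac{s_j}{p}+\frac{2}{q_j}=1.
\]
The assumption on $q_j$ says exactly that $1<s_j\le p$. Let $\Phi$ be the function of Section \ref{sec:caccio} with $s=\min\{p,s_1,\dots,s_N\}>1$.

Let $\{\Omega_k\}$ be an increasing exhaustion of $M$ by relatively compact open sets. Lemma \ref{lem:cutoff} provides cut-offs $\eta_k$ with $\eta_k=1$ on $\Omega_k\cup U$ and $\|\nabla\eta_k\|_{L^{q_j}(E_j)}\le1/k$ for all $j$. Put $K_k=\supp\eta_k$. For each $k$, Proposition \ref{prop:approx} then provides $v_k$, smooth near $K_k$, and $e_k\ge0$ such that
\[
\Delta v_k\ge\lambda v_k-e_k\ \text{ on }K_k,\qquad
\|v_k-u\|_{L^p(K_k)}+\|e_k\|_{L^1(K_k)}\le\frac1k.
\]
Where $v_k>1$, we have $v_k^s\le v_k^{s_j}$ for every $j$. Hence \eqref{eq:caccio} and H\"older's inequality on each end give
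\begin{align}\label{eq:final}
\int_{\Omega_k}|\nabla\Phi(v_k)|^2
&\le\sum_{j=1}^N\int_{E_j\cap K_k}|v_k|^{s_j}|\nabla\eta_k|^2+\frac{s-1}{k}\\
\notag&\le\frac1{k^2}\sum_{j=1}^N\big(\|u\|_{L^p(M)}+1\big)^{s_j}+\frac{s-1}{k}\ \longrightarrow\ 0.
\end{align}
Since $\Phi$ is Lipschitz, $\Phi(v_k)\to\Phi(u)$ in $L^p$ on every compact set. By \eqref{eq:final}, the distributional gradient of $\Phi(u)$ is zero. As $M$ is connected, $\Phi(u)$ is a.e.\ constant, and therefore so is $\max\{u,1\}$.

For every $m\in\nn$, $m\geq1$, the function $mu$ satisfies the same assumptions as $u$. Thus $\max\{u,1/m\}$ is a.e.\ constant. Letting $m\to+\infty$, we conclude that $u_+$ is a.e.\ constant.

Assertion (i) is the case $\lambda=0$, $u\ge0$. For (ii), let $u\in L^p(M)$ satisfy $(-\Delta+1)u\ge0$. Then $\Delta(-u)\ge-u$, so $(-u)_+$ is a.e.\ equal to a constant $c\ge0$. If $c>0$, then $u=-c$ a.e.\ and $(-\Delta+1)u=-c<0$, a contradiction. Hence $c=0$, that is, $u\ge0$ a.e.
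\end{proof}

\begin{remark}
Let $M$ be complete, and run the proof with $s=p$ and the cut-offs \eqref{eq:distcut}. The first term on the right of \eqref{eq:caccio} is then at most $k^{-2}\big(\|u\|_{L^p(B_{2k}(o)\setminus B_k(o))}+1\big)^p$. So the conclusions also hold for $u\in L^p_{loc}(M)$ with $\int_{B_{2k}(o)\setminus B_k(o)}|u|^p=o(k^2)$. This recovers \cite[Remark 5.3]{PVV}. For $\lambda>0$, faster growth is allowed by \cite{BFP}.
\end{remark}

\begin{thebibliography}{GPSV}

\bibitem[BS]{BS} D.~Bianchi and A.~G.~Setti, \emph{Laplacian cut-offs, porous and fast diffusion on manifolds and other applications}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~4.

\bibitem[BFP]{BFP} A.~Bisterzo, A.~Farina and S.~Pigola, \emph{$L^p_{loc}$ positivity preservation and Liouville-type theorems}, arXiv:2304.00745.

\bibitem[BLV]{BLV} A.~Bisterzo, S.~Lincastri and G.~Veronelli, \emph{$L^p$-Liouville properties and realizations of Schr\"odinger operators on incomplete Riemannian manifolds}, arXiv:2610.29514.

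\bibitem[BMS]{BMS} M.~Braverman, O.~Milatovic and M.~Shubin, \emph{Essential self-adjointness of Schr\"odinger-type operators on manifolds}, Russian Math. Surveys \textbf{57} (2002), 641--692.

\bibitem[Br]{Br} H.~Brezis, \emph{Semilinear equations in $\rr^N$ without condition at infinity}, Appl. Math. Optim. \textbf{12} (1984), 271--282.

\bibitem[BIK]{BIK} D.~Burago, S.~Ivanov and Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory \textbf{4} (2014), 675--714.

\bibitem[GV]{GV} A.~Gray and L.~Vanhecke, \emph{Riemannian geometry as determined by the volumes of small geodesic balls}, Acta Math. \textbf{142} (1979), 157--198.

\bibitem[GW1]{GW1} R.~E.~Greene and H.~Wu, \emph{On the subharmonicity and plurisubharmonicity of geodesically convex functions}, Indiana Univ. Math. J. \textbf{22} (1972/73), 641--653.

\bibitem[GW2]{GW2} R.~E.~Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

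\bibitem[Gu]{Gu} B.~G\"uneysu, \emph{Sequences of Laplacian cut-off functions}, J. Geom. Anal. \textbf{26} (2016), 171--184.

\bibitem[GPSV]{GPSV} B.~G\"uneysu, S.~Pigola, P.~Stollmann and G.~Veronelli, \emph{A new notion of subharmonicity on locally smoothing spaces, and a conjecture by Braverman, Milatovic, Shubin}, Math. Ann. \textbf{390} (2024); arXiv:2302.09423.

\bibitem[Kar]{Kar} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem[Kat]{Ka} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem[PVV]{PVV} S.~Pigola, D.~Valtorta and G.~Veronelli, \emph{Approximation, regularity and positivity preservation on Riemannian manifolds}, Nonlinear Anal. \textbf{245} (2024), 113570. Statement numbers refer to arXiv:2301.05159.

\bibitem[PV]{PV} S.~Pigola and G.~Veronelli, \emph{$L^p$ Positivity Preserving and a conjecture by M.~Braverman, O.~Milatovic and M.~Shubin}, arXiv:2105.14847.

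\bibitem[Sz]{Sz} Z.~I.~Szab\'o, \emph{The Lichnerowicz conjecture on harmonic manifolds}, J. Differential Geom. \textbf{31} (1990), 1--28.

\bibitem[Tr]{Tr} M.~Troyanov, \emph{Parabolicity of manifolds}, Siberian Adv. Math. \textbf{9} (1999), 125--150.

\bibitem[Ya]{Ya} S.-T.~Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\end{thebibliography}

\end{document}
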